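\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\KK}{\mathcal K}
\newcommand{\Xt}{\widetilde X}
\newcommand{\Sing}{\operatorname{Sing}}

\title[Codimension three submanifolds of quadrics]{Codimension Three Submanifolds of Quadrics Not of General Type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Smooth 4-folds in $Q_7$ that are not of general type form finitely many families. In consequence, this finiteness holds in codimension three in $Q_r$ exactly when $r\ge 7$.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Ellingsrud and Peskine \cite{EP}, a smooth surface of large degree in $\PP^4$ is of general type. The same is expected for smooth $n$-folds in $\PP^r$ whenever $r\le 2n$, see \cite{AT}. It was proved for $r\le 2n-2$ by Schneider \cite{S} and for 3-folds in $\PP^5$ in \cite{BOSS}. Other ambient varieties are studied in \cite{CD}. For the smooth $r$-dimensional quadric $Q_r$, the papers \cite{AS}, \cite{dC}, \cite{FO} together settle codimension two.

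\begin{theo}[Arrondo--Sols, de Cataldo, Fania--Ottaviani]
For each $r\ge4$, the smooth codimension two subvarieties of $Q_r$ that are not of general type have bounded degree.
\end{theo}

We answer the corresponding question in codimension three.

\begin{theo}\label{main}
Let $r\ge4$. The smooth connected codimension three subvarieties of $Q_r$ that are not of general type have bounded degree if and only if $r\ge7$.
\end{theo}

Smooth varieties of bounded degree lie in finitely many components of the Hilbert scheme, so for $r\ge 7$ there are finitely many families. The range $r\ge9$ is covered by \cite{S}, and the cases $r\le6$ and $r=8$ are short. The real content is $r=7$, where we prove more.

\begin{theo}\label{seven}
For every integer $m$ there is a number $d(m)$ with the following property. If $X\subset Q_7$ is a smooth connected 4-fold of degree at least $d(m)$, with hyperplane class $H$, then $K_X-mH$ is big.
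\end{theo}

Here the Barth--Larsen theorem gives no information. To our knowledge, boundedness for $n$-folds in $\PP^{2n-1}$ or $Q_{2n-1}$ has so far been published only for $n\le 3$. By passing to a double cover, Theorem \ref{seven} also yields the statement for 4-folds in $\PP^7$, where quadric bundles were studied in \cite{FO}. We give no explicit value for $d(m)$. Our method does not reach 3-folds in $\PP^6$ or 5-folds in $Q_9$.

As in \cite{EP}, the self-intersection formula settles the question unless $X$ lies on a hypersurface $Y$ of bounded degree. The difficulty is that $Y$ may be singular along a divisor of $X$. We control this divisor by intersecting $X$ with translates of $Y$ and letting them tend to $Y$. This step is a numerical counterpart of the principle of Johnson \cite{Jo} and Fulton--Hansen \cite{FH} that double points are accompanied by ramification. The Hodge--Riemann relations on $X$ then complete the argument.

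Section 2 contains notation and general inequalities. Sections 3 and 4 treat 4-folds lying on a 5-fold, respectively a hypersurface, of bounded degree. Theorem \ref{seven} is proved in Section 5. Section 6 deals with the other quadrics and with $\PP^7$.

\section{Notation and Preliminaries}

\subsection{Notation}
We work over $\mathbb C$. In Sections 2--5, $X$ is a smooth connected 4-fold in $Q=Q_7\subset\PP^8$. We write:

\begin{itemize}
\item[] $H$ for the hyperplane class, and $d=H^4$;
\item[] $N$ for the normal bundle of $X$ in $Q$, and $c_i=c_i(N)$;
\item[] $L=c_1=K_X+7H$;
\item[] $a_j=L^jH^{4-j}$, \ $\lambda=a_1/d$, \ $b=c_2H^2$;
\item[] $\Gamma=SO_9$, and $\mathfrak g$ for its Lie algebra, of dimension 36.
\end{itemize}

Pull-backs of classes and bundles are usually denoted by the same letter. The letter $C$ stands for constants independent of $X$. The symbols $O(\cdot)$ and $o(\cdot)$ refer to a sequence of 4-folds with $d\to\infty$.

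The vector fields in $\mathfrak g$ generate $T_Q$, hence $N$. So $L$ is base point free. We use freely that a product of Schur classes of globally generated bundles has nonnegative degree on effective cycles \cite[Example 12.1.7]{F}.

The self-intersection formula reads
\begin{equation}\label{self}
c_3=\tfrac12\,dH^3 .
\end{equation}
By positivity and the Hodge inequalities, $d^2/2=c_3H\le a_3\le\lambda^3d$. The double point divisor $(d-6)H-K_X=(d+1)H-L$ is base point free \cite{BM}. Therefore
\begin{equation}\label{lam}
(d/2)^{1/3}\le\lambda\le d+1 .
\end{equation}
The bundle $N_{X/\PP^8}(-1)$ is globally generated, and its top Chern class is $c_3(N(-1))H=d^2/2-b+\lambda d-d$. Hence
\begin{equation}\label{bup}
b\le \tfrac12d^2+\lambda d .
\end{equation}

Let $\KK$ be the kernel of a surjection from a trivial bundle onto a bundle $\mathcal E$. Let $\PP(\KK)$ be the bundle of lines in $\KK$, with its base point free class $\zeta=\OO(1)$. Then $\zeta^{\operatorname{rk}\KK-1+j}$ pushes forward to $c_j(\mathcal E)$.

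\subsection{Known results}

\begin{theo}[Siu, see {\cite[Theorem 2.2.15]{L}}]\label{siu}
Let $A,B$ be nef $\mathbb Q$-divisors on a projective variety of dimension $n$. If $A^n>nA^{n-1}B$, then $A-B$ is big.
\end{theo}

In particular $4\lambda H-L$ is pseudoeffective. It also follows (compare \cite{LX}) that for every product $\Omega$ of $n-1$ nef classes
\begin{equation}\label{rev}
(A^n)(B\,\Omega)\le n\,(A^{n-1}B)(A\,\Omega).
\end{equation}

\begin{theo}[Chardin--Philippon \cite{CP}, see also \cite{W}]\label{cp}
An irreducible variety of degree $d$ and codimension $c$ in $\PP^r$ is an irreducible component of an intersection of $c$ hypersurfaces, the product of whose degrees is at most $C(r)\,d$.
\end{theo}

\subsection{Inequalities}
By Theorem \ref{siu}, our task is to show that $a_4/a_3$ tends to infinity with $d$.

\begin{prop}\label{ratio}
We have
$$\frac{a_4}{a_3}\ \ge\ \frac{c_2^2+\lambda d^2}{138\,(d^2+8\lambda b)} .$$
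\end{prop}

\begin{proof}
Let $\KK$ be the kernel of $\OO^{72}\to N\oplus N$. On $\PP(\KK)$, which has dimension 69, apply \eqref{rev} with $A=\zeta$, $B=H$ and $\Omega=\zeta^{65}L^3$. This gives
$$(c_2^2+2c_1c_3)\,a_3\le 69\,(2c_3H+2c_1c_2H)\cdot 2a_4 .$$
By \eqref{self}, $2c_1c_3=\lambda d^2$ and $2c_3H=d^2$. Since $4\lambda H-L$ is pseudoeffective, $c_1c_2H\le4\lambda b$.
\end{proof}

\begin{prop}\label{eqs}
There are forms $F_1,F_2,F_3$ vanishing on $X$, of degrees $\delta_1\le\delta_2\le\delta_3$, whose differentials generate $N^*$ at a general point, and such that
$$\delta_1\delta_2\le C\,\frac d\lambda,\qquad \delta_1\, b\le C\,d^2 .$$
\end{prop}

\begin{proof}
Work in an affine chart meeting $X$. Let $\Lambda$ be the local ring of $\PP^8$ at the generic point of $X$. Theorem \ref{cp} gives a system of parameters $p_1,\dots,p_4$ of $\Lambda$ consisting of polynomials of degrees at most $e_1\le\dots\le e_4$, where $\prod e_i\le Cd$. We construct a regular system of parameters $u_1,\dots,u_4$ with $\deg u_i\le Ce_i$.

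Suppose $u_1,\dots,u_{i-1}$ are found, and put $\Lambda'=\Lambda/(u_1,\dots,u_{i-1})$. The ideal $(p_1,\dots,p_l)$ has height $l$. So general linear combinations $p_l'$ of $p_1,\dots,p_l$, for $l=i,\dots,4$, form a system of parameters of $\Lambda'$. By B\'ezout's inequality \cite[Example 12.3.1]{F},
$$d\cdot\operatorname{length}\Lambda'/(p_i',\dots,p_4')\le\prod_{j<i}\deg u_j\prod_{l\ge i}e_l\le Cd .$$
Hence the order $\mu$ of $p_i'$ in $\Lambda'$ is at most $C$.

The derivations $\partial(u_1,\dots,u_{i-1},\,\cdot\,)/\partial(x_{j_1},\dots,x_{j_i})$ are tangent to $\{u_1=\dots=u_{i-1}=0\}$ and span its tangent space at a general point of $X$. Applying $\mu-1$ suitable ones to $p'_i$ produces a polynomial $u_i$ of order one in $\Lambda'$ and of degree at most $Ce_i$. This completes the induction.

Three of the $du_i$ generate $N^*$ generically. After homogenizing we get $F_1,F_2,F_3$ with $\delta_1\delta_2\delta_3\le Cd$.

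Now let $\KK=\ker(\mathfrak g\otimes\OO\to N)$. Then $\PP(\KK)\subset X\times\PP(\mathfrak g)$ is a codimension three component of the intersection of the three divisors $\{(x,\theta):dF_i(\theta(x))=0\}$. Their classes $\delta_iH+\zeta$ are nef, so
$$c_jH^{4-j}\le H^{4-j}\zeta^{32+j}\prod_{i}(\delta_iH+\zeta).$$
For $j=1,2$ this gives $\lambda\le3\delta_3$ and $b\le3\delta_2\delta_3d$. Both claims follow.
\end{proof}

\begin{prop}\label{double}
Put $\Theta=(d+1)H^2-c_2$. Let $\Xt\to X$ be a birational morphism with $\Xt$ smooth and projective. For every $A\in H^{1,1}(\Xt,\mathbb R)$,
$$(\Theta A^2)(\Theta H^2)\le(\Theta HA)^2 .$$
\end{prop}

\begin{proof}
Let $J$ be the $\PP^1$-bundle of secant lines over the blow-up of $X\times X$ along the diagonal. It has dimension 9 and maps to $\PP^8$; let $\xi$ be the pull-back of $\OO(1)$. The first projection $J\to X$ is smooth with connected fibres. It sends $\xi^7$ to the double point class of a general projection $X\to\PP^6$.

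The virtual normal bundle of this projection has total Chern class
$$c(N)(1+2H)(1+H)^{-2}=c(N)(1-H^2+\cdots).$$
So the double point class is $\Theta$, by \cite[Theorem 9.3]{F}. The claim is now the Hodge index inequality for the nef classes $\xi$ and $H$ on the smooth irreducible variety $J\times_X\Xt$.
\end{proof}

\begin{lemma}\label{forms}
Let $\omega$ be a K\"ahler form on a projective 4-fold, with class $B$. Let $\omega_1,\omega_2,\omega_3$ be closed $(1,1)$-forms with $0\le\omega_i\le\omega$, with classes $B_i$. For a real $(1,1)$-class $A$ with $AB^3=0$, put $\|A\|^2=-A^2B^2$. Then
$$|A^2B_1B_2|\le C\|A\|^2,\qquad |AB_1B_2B_3|\le C\|A\|\,(B_1B^3)^{1/2},$$
where $C$ is an absolute constant.
\end{lemma}

\begin{proof}
The harmonic representative $\alpha$ of $A$ is pointwise primitive. So $\|A\|^2$ is a fixed positive multiple of $\int|\alpha|^2\omega^4$. The norms $|\omega_i|$ are bounded, which gives the first inequality. For the second use Cauchy--Schwarz, together with $|\omega_1|^2\omega^4\le C\,\omega_1\wedge\omega^3$.
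\end{proof}

\section{4-Folds on a 5-Fold of Bounded Degree}

\begin{theo}\label{five}
Consider a sequence of 4-folds with $d\to\infty$ and with $\lambda/d$ bounded away from zero. Then $a_4/a_3\to\infty$.
\end{theo}

\begin{proof}
By Proposition \ref{eqs}, $\delta_1$ and $\delta_2$ are bounded. Let $X^\circ\subset X$ be the open set where $dF_1,dF_2$ are independent in $N^*$. Near $X^\circ$ the scheme $Q\cap\{F_1=F_2=0\}$ coincides with an irreducible 5-fold $Y\supset X$ of degree $s=O(1)$.

We first show that
\begin{equation}\label{low}
a_2\ge\frac ds\,a_1 .
\end{equation}
On a modification of $X$, the quotient $N\to\OO(\delta_1)\oplus\OO(\delta_2)$ over $X^\circ$ extends to a rank two quotient bundle $\QQ$ of $N$. Then $c_3=(L-c_1(\QQ))\,c_2(\QQ)$, and so
$$\tfrac12\,da_1=c_3L\le c_2(\QQ)L^2 .$$
Let $U\subset X$ be the intersection of two general members of $|L|$. A general $\theta\in\mathfrak g$ defines a section of $\QQ$ which has $c_2(\QQ)L^2$ simple zeros over $U$, all of them in $X^\circ$. On $U$, the equations
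$$F_i(\exp(\tau\theta)x)/\tau=0\qquad(i=1,2)$$
specialize at $\tau=0$ to $dF_i(\theta)=0$. Thus for small $\tau\ne0$ each zero deforms to an isolated point of $U\cap\exp(-\tau\theta)Y$. Since $Q$ is homogeneous, the number of such points is at most $U\cdot Y=sa_2/2$, by \cite[\S12.2]{F}. This proves \eqref{low}.

Next we use Castelnuovo's argument. A general $\PP^4$ cuts $X$ in $d$ points lying on an integral curve of degree $s$. Let $h$ be the Hilbert function of these points. For $js<d$ it agrees with that of the curve, so $h(j)\ge js-s^2$. Afterwards it increases strictly until it reaches $d$. Hence the sectional genus $g$ satisfies
$$g\le\sum_{j\ge1}(d-h(j))\le\frac{d^2}{2s}+O(d).$$
As $2g-2=(\lambda-4)d$, we get $\lambda\le d/s+O(1)$.

Put $L_0=L-\lambda H$. Then $L_0H^3=0$, and by \eqref{low}
$$-L_0^2H^2=\lambda^2d-a_2=O(\lambda d)=O(d^2).$$
Choose semipositive forms $\omega_L\in L$ and $\omega'\in(d+1)H-L$, and a K\"ahler form $\omega_H\in H$. Apply Lemma \ref{forms} to $\omega=\omega_L+\omega'+(d+1)\omega_H$, which dominates $\omega_L$ and $\lambda\omega_H$. Here $B=2(d+1)H$, so $\|L_0\|^2=O(d^4)$ and $B^4=O(d^5)$. We obtain
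$$a_4-\lambda^4d=L_0\sum_{i=0}^3L^i(\lambda H)^{3-i}=O(d^{9/2})=o(\lambda^4d).$$
Since $a_3\le\lambda^3d$, it follows that $a_4/a_3\ge(1-o(1))\lambda\to\infty$.
\end{proof}

\section{4-Folds on a Hypersurface of Bounded Degree}

In this section we consider a sequence of 4-folds with $d\to\infty$ and
\begin{equation}\label{hyp}
\lambda=o(d),\qquad b/d^2\ \text{ bounded away from zero.}
\end{equation}
Constants may depend on the lower bound for $b/d^2$. The aim is to show that $c_2^2$ has order at least $d^3$.

By Proposition \ref{eqs}, $\delta_1$ is bounded. The component of $Q\cap\{F_1=0\}$ containing $X$ is an integral hypersurface $Y=\{f=0\}$ of $Q$, where $\sigma=\deg f$ is bounded. It is smooth at the general point of $X$.

Let $\nu:Y^\nu\to Y$ be the normalization. Since $X$ is normal and $X\not\subset\Sing Y$, the inclusion lifts to $j:X\to Y^\nu$. Call $x\in X$ \emph{good} if $Y^\nu$ is smooth at $j(x)$ and $d\nu$ is injective there. This is a Zariski open condition. At a good point, $X$ lies on a smooth analytic branch of $Y$.

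Choose a closed subset $\Sigma\subset\Sing Y$ of dimension at most 4 such that, away from $\Sigma$:
\begin{itemize}
\item $Y^\nu$ is smooth;
\item $\Sing Y$ is smooth of dimension 5, or empty;
\item the reduced preimage of $\Sing Y$ is \'etale over $\Sing Y$.
\end{itemize}
Let $\mathcal S$ consist of the irreducible components of $\Sing Y$ and of $\Sigma$, those of their singular loci, and so on. Normalization commutes with restriction to a general fibre of a family. So, by noetherian induction on the space of hypersurfaces of degree $\sigma$, we may assume that the number of members of $\mathcal S$ is bounded, and that their degrees are at most some $\beta=O(1)$. Each $S\in\mathcal S$ is cut out by forms of degree $\beta$, scheme-theoretically so at its smooth points. It does not contain $X$.

Let $\Xt\to X$ be a birational morphism from a smooth projective variety with the following two properties.
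\begin{itemize}
\item The image of $df:N\to\OO(\sigma)$ is a line bundle $G=\sigma H-D$, with $D$ effective.
\item For each $S\in\mathcal S$, the forms of degree $\beta$ through $S$ generate a line bundle $P_S=\beta H-D_S$, with $D_S$ effective.
\end{itemize}
The classes $G$ and $P=\beta H+\sum_S P_S$ are base point free, and $CH-G$, $CH-P$ are effective. Hence a product of four of the classes $H,G,P$ is $O(d)$, and the product of $L$ with three of them is $O(\lambda d)$. Since $N^*\otimes G$ has a nowhere vanishing section,
\begin{equation}\label{cthree}
c_2G=c_3+LG^2-G^3 .
\end{equation}

Write $D=D'+D''$, where $D'$ collects the components whose image in $X$ contains a good point.

\begin{lemma}\label{bad}
We have $c_2GD''=O(\lambda d)$.
\end{lemma}

\begin{proof}
The class $\sigma H-D''$ is effective. So by \eqref{cthree} it is enough to bound $c_3D''$. If a component $E$ of $D''$ is exceptional over $X$, then $c_3E=0$. Let $E$ be any other component and $x$ a general point of its image. Then $x\in\Sing Y$.

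We claim that there is $S\in\mathcal S$, containing the image of $E$ and smooth at $x$, such that
$$\dim(T_xS+T_xX)\le5 .$$
If $x\in\Sigma$, take such an $S$ with $\dim S\le4$. The claim holds because $T_xS$ contains the hyperplane $T_xE$ of $T_xX$. If $x\notin\Sigma$, let $S$ be the component of $\Sing Y$ through $x$. As $x$ is not good, the image of $d\nu$ at $j(x)$ is $T_xS$, and therefore $T_xX\subset T_xS$. This proves the claim.

Let the forms $g_l$ span the equations of $S$ of degree $\beta$. If $T_xX\subset T_xS$, then the $dg_l$ are sections of $N^*(\beta H)$ along $E$, and they span the annihilator of $T_xS$.

Otherwise $D_S$ has multiplicity one along $E$. Write $g_l=wg_l'$ on $\Xt$, where $w$ is the equation of $D_S$ and $g_l'\in H^0(P_S)$. Then $dg_l=g_l'\,dw$ on $T_xX$. So the forms $g_k'\,dg_l-g_l'\,dg_k$ are sections of $N^*(\beta H+P_S)$ along $E$, and they span the annihilator of $T_xS+T_xX$.

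In both cases the span has dimension at least 2. We obtain a generically surjective map $N|_E\to\OO_E(P)^{\oplus2}$. On a modification of $E$ its image is a rank two quotient bundle $\QQ$ of $N$, and $2P-c_1(\QQ)$ is effective. Therefore
$$c_3E=(L-c_1(\QQ))\,c_2(\QQ)\le L\,c_1(\QQ)^2\le4LP^2E .$$
Summing with multiplicities gives $c_3D''\le4\sigma LP^2H=O(\lambda d)$.
\end{proof}

The divisor $D'$ need not be small. We show instead that $G$ is almost proportional to $H$ on a surface of class $c_2$.

\begin{lemma}\label{translate}
Put $\kappa=c_2GH/b$ and $G_0=G-\kappa H$. Then $c_2G_0H=0$ and
$$-c_2G_0^2=O(\lambda d).$$
\end{lemma}

\begin{proof}
\emph{The surface $V$.} Let $\KK=\ker(\mathfrak g\otimes\OO\to N)$ on $\Xt$. The map $\PP(\KK)\to\PP(\mathfrak g)$ is surjective, because $\zeta^{35}H=c_3H>0$. By Bertini's theorem the preimage $V$ of a general line is a smooth irreducible surface. It pushes forward to the class $c_2$, so $H^2\cdot V=b>0$. Let $\varphi:V\to Q$ be the natural map, and let $Z=D|_V$. By generality, all but finitely many points of $D'|_V$ lie over good points.

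\emph{The family of translates.} The map $V\times\Gamma\to Q$, $(v,\gamma)\mapsto\gamma\varphi(v)$, is smooth with irreducible fibres. So the preimage $I$ of $Y$ is integral. It dominates $\Gamma$, since $\varphi(V)$ meets every hypersurface.

Let $T\subset\Gamma\subset\mathbb A^{81}$ be the smooth curve cut by 35 general quadrics through the identity. Its tangent $\theta\in\mathfrak g$ at the identity is general. These quadrics belong to a linear system which embeds $\Gamma\setminus\{1\}$. Hence, by Bertini's theorem \cite[Th\'eor\`eme 6.3]{J}, the part of $I$ over $T\setminus\{1\}$ is an integral surface. Let $M$ be its closure in $V\times\overline T$, where $\overline T$ is the smooth completion of $T$.

Let $\tau$ be a local coordinate on $T$ at the identity. Near $\tau=0$, the surface $M$ has the equation
$$f(\gamma(\tau)\varphi(v))/\tau=0 .$$
Its fibre over $\tau=0$ is the divisor of $df(\theta)$. This is $R+Z$, where $R$ is a general member of a base point free subsystem of $|G|_V|$. In particular $R$ and $Z$ have no common component, and $R$ meets $D'|_V$ only over good points.

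If $M$ does not dominate $V$, then $M$ is the product of an integral curve with $\overline T$. Since $R\neq0$ by \eqref{self} and \eqref{cthree}, this forces $Z=0$, and there is nothing to prove. So assume that $M\to V$ has degree $\mu>0$. Then $\mu\le\sigma\deg T=O(1)$.

Let $M^\nu$ be the normalization of $M$ and $\pi:M^\nu\to V$ the projection. Write the fibre over $\tau=0$ as $R^\nu+Z^\nu$, with $\pi_*R^\nu=R$ and $\pi_*Z^\nu=Z$. We use Mumford's intersection numbers on the normal surface $M^\nu$, see \cite[Example 8.3.11]{F}. We claim that
\begin{equation}\label{RZ}
R^\nu\cdot Z^\nu\le c_2GD'' .
\end{equation}

\emph{Proof of \eqref{RZ}.} Let $p\in R\cap Z$. Suppose first that $p$ lies over a good point. Locally analytically $f=f_1f_2$, where $\{f_1=0\}$ is smooth and contains $X$. Along $X$ we have $df=f_2\,df_1$, with $df_1$ nowhere zero. So near $p$, the divisor $Z$ is defined by $f_2$ and $R$ by $df_1(\theta)$. Now $M$ is locally the union of
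$$\{f_1(\gamma(\tau)\varphi(v))/\tau=0\}\quad\text{and}\quad\{f_2(\gamma(\tau)\varphi(v))=0\}.$$
These two surfaces have no common component, since $M$ is reduced. Their special fibres are $R$ and $Z$. The normalization separates them, so $R^\nu$ and $Z^\nu$ do not meet over $p$.

At any other $p$ we have $p\notin D'|_V$. The equation of $M$ has the form $\rho z+\tau h=0$, where $\rho,z$ are local equations of $R,Z$. This shows that $Z^\nu\le\pi^*Z$. Distinct curves have nonnegative local intersection numbers. So the contribution to $R^\nu\cdot Z^\nu$ of the points over $p$ is at most $(R\cdot Z)_p=(R\cdot D''|_V)_p$. Summing over $p$ gives \eqref{RZ}.

\emph{Conclusion.} Put $\Phi=R^\nu-\frac\kappa\sigma(R^\nu+Z^\nu)$. Since $R^\nu+Z^\nu$ is a whole fibre, $\Phi^2=-R^\nu\cdot Z^\nu$. Also $\pi_*\Phi\equiv G_0|_V$. Both $\Phi$ and $\pi^*G_0$ are orthogonal to the nef and big class $\pi^*H$. The Hodge index theorem on $M^\nu$ gives
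$$(c_2G_0^2)^2=(\Phi\cdot\pi^*G_0)^2\le (R^\nu\cdot Z^\nu)\cdot\mu\,(-c_2G_0^2).$$
The lemma now follows from \eqref{RZ} and Lemma \ref{bad}.
\end{proof}

\begin{theo}\label{six}
Under \eqref{hyp}, $c_2^2/d^3$ is bounded away from zero for large $d$, and $a_4/a_3\to\infty$.
\end{theo}

\begin{proof}
For $A\in H^{1,1}(\Xt,\mathbb R)$ put
$$[A]^2=\frac{2(c_2HA)^2}{b}-c_2A^2 .$$
By the Hodge index theorem on $V$, this defines a seminorm $[\,\cdot\,]$, and $|c_2AA'|\le[A][A']$. Lemma \ref{translate} says that $[G_0]=o(d)$. By \eqref{self} and \eqref{cthree}, $c_2GH=d^2/2+O(\lambda d)$. So \eqref{bup} gives $\kappa\ge1/2$ for large $d$.

Choose an ample $\mathbb Q$-divisor $A_0$ on $\Xt$ with $H-A_0$ effective. Put
$$B'=G+L/\lambda+A_0,\qquad B=H+\varepsilon B',$$
where $0<\varepsilon<1$ will be fixed later. In the rest of the proof, the constants in $O(\cdot)$ do not depend on $\varepsilon$, and $d$ is taken large in terms of $\varepsilon$.

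The class $B'$ is ample and $CH-B'$ is pseudoeffective. Hence $B^4$ and $B'B^3$ are $O(d)$, and $[B']=O(d)$. Represent $H,G,L$ by semipositive forms and $A_0$ by a K\"ahler form. Let $\omega$ be the resulting K\"ahler form in $B$.

Let $A$ be any real $(1,1)$-class with $AB^3=0$ and $\|A\|^2=d$. We claim that, uniformly in $A$,
\begin{equation}\label{key}
c_2BA=O(\sqrt\varepsilon\,d^2).
\end{equation}
We have $AH^3=-A\cdot\varepsilon B'\cdot(B^2+BH+H^2)$. So Lemma \ref{forms} gives
$$A^2H^2=O(d),\qquad AH^3=O(\sqrt\varepsilon\,d),$$
$$|ALG^2|+|AG^3|=O(\varepsilon^{-3}\lambda d)=o(d^2).$$
By \eqref{self} and \eqref{cthree}, $c_2GA=O(\sqrt\varepsilon\,d^2)$. Since $\kappa H=G-G_0$, it follows that
\begin{equation}\label{HA}
|c_2HA|\le O(\sqrt\varepsilon\,d^2)+o(d)\,[A].
\end{equation}

To bound $[A]$ we use Proposition \ref{double}. By \eqref{bup}, $\Theta H^2\ge d^2/3$ for large $d$. Therefore
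$$-c_2A^2=\Theta A^2-(d+1)H^2A^2\le\frac{3}{d^2}\big((d+1)H^3A-c_2HA\big)^2+O(d^2).$$
Together with \eqref{HA}, this yields $[A]^2\le O(d^2)+o(1)[A]^2$, so that $[A]=O(d)$. Now \eqref{key} follows from \eqref{HA} and
$$|c_2BA|\le|c_2HA|+\varepsilon[B'][A].$$

Consider the Lefschetz decomposition on $\Xt$ with respect to $B$,
$$c_2=tB^2+BA_1+\eta ,$$
where $t\in\mathbb R$ and $A_1$, $\eta$ are real primitive classes of types $(1,1)$ and $(2,2)$. We have $c_2BA_1=-\|A_1\|^2$. Applying \eqref{key} to a multiple of $A_1$ gives $\|A_1\|^2=O(\varepsilon d^3)$. By the Hodge--Riemann relations $\eta^2\ge0$. Hence
$$c_2^2=\frac{(c_2B^2)^2}{B^4}-\|A_1\|^2+\eta^2\ \ge\ \frac{b^2}{Cd}-O(\varepsilon d^3).$$
For $\varepsilon$ small enough this proves the first assertion.

Finally, $d^2+8\lambda b=O(\lambda d^2)$. So Proposition \ref{ratio} gives $a_4/a_3\ge C^{-1}d/\lambda$, which tends to infinity.
\end{proof}

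\section{Boundedness}

\begin{proof}[Proof of Theorem \ref{seven}]
We may assume $m\ge0$. Suppose there is a sequence of 4-folds in $Q_7$ with $d\to\infty$ for which $K_X-mH=L-(m+7)H$ is not big. By Theorem \ref{siu},
$$a_4/a_3\le4(m+7).$$
After passing to a subsequence we are in one of three cases.

If $\lambda/d$ is bounded away from zero, Theorem \ref{five} gives a contradiction.

If $\lambda=o(d)$ and $b/d^2$ is bounded away from zero, Theorem \ref{six} gives a contradiction.

If $b=o(d^2)$, then Proposition \ref{ratio} and $c_2^2\ge0$ give
$$\frac{a_4}{a_3}\ge\frac1{138\,(1/\lambda+8b/d^2)} .$$
This tends to infinity by \eqref{lam}, again a contradiction.
\end{proof}

\section{The Other Quadrics, and 4-Folds in $\PP^7$}

Theorem \ref{main} follows from Theorem \ref{seven} with $m=0$ and from the next two propositions. The first uses the method of Arrondo and Caravantes \cite{AC}.

\begin{prop}
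Let $r\ge8$, and let $X\subset Q_r$ be smooth, connected, of codimension three and not of general type. Then $\deg X\le2r^3$.
\end{prop}

\begin{proof}
Let $n=r-3$, $d=\deg X$, and let $i:X\to Q_r$ be the inclusion. Let $A$ be a rational divisor class on $X$ with $AH^{n-1}=0$. By the self-intersection formula,
$$\tfrac12\,d\,A^2H^{n-2}=(i_*A)^2H^{r-8}.$$
For $r\ge9$ the space $H^8(Q_r,\mathbb Q)$ is one-dimensional and $i_*A$ has degree zero, so the right side vanishes. For $r=8$ the right side is nonnegative, because the intersection form of $Q_8$ is positive definite. In both cases the Hodge index theorem gives $A\equiv0$.

Thus $c_1(N_{X/Q_r})\equiv\lambda H$ and $K_X\equiv(\lambda-r)H$ for some $\lambda$. As $X$ is not of general type, $\lambda\le r$. The inequality $c_3H^{n-3}\le c_1^3H^{n-3}$ for the normal bundle now gives $d/2\le r^3$.
\end{proof}

\begin{prop}
For $r=4,5,6$, the quadric $Q_r$ contains smooth uniruled subvarieties of codimension three and arbitrarily large degree.
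\end{prop}

\begin{proof}
Symplectic forms on $\mathbb C^2$ and $\mathbb C^4$ induce a nondegenerate quadratic form on $\mathbb C^2\otimes\mathbb C^4$ which vanishes on decomposable tensors. This is the classical embedding $\PP^1\times\PP^3\subset Q_6$. For a smooth surface $S\subset\PP^3$ of degree $m$, the 3-fold $\PP^1\times S$ has degree $3m$.

A general hyperplane section of $\PP^1\times\PP^3$ is a $\PP^2$-bundle over $\PP^1$ lying in $Q_5$. If $F$ is its fibre, a general member of $|H+mF|$ is a smooth rational surface of degree $m+4$.

Finally, $Q_4$ contains $Q_2$, and with it the rational curves of type $(1,m)$.
\end{proof}

\begin{cor}
Smooth 4-folds in $\PP^7$ that are not of general type have bounded degree.
\end{cor}

\begin{proof}
Given $X\subset\PP^7$, let $\pi:Q_7\to\PP^7$ be the double cover branched along a general quadric. Then $X'=\pi^{-1}(X)$ is smooth and connected, has degree $2\deg X$, and satisfies $K_{X'}-H=\pi^*K_X$. Apply Theorem \ref{seven} with $m=1$.
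\end{proof}

\end{document}
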